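\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[title]{appendix}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newtheorem*{asPS}{Assumption PS}
\newtheorem*{asC}{Assumption C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\step}[2]{\par\smallskip\textit{Step #1: #2}}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\oD}{\overline\Delta}
\newcommand{\uD}{\underline\Delta}
\newcommand{\eps}{\varepsilon}

\title{Delay and Uniqueness of Stationary Expected Payoffs\\ in Coalitional Bargaining with Substitutable Partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

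\begin{document}
\maketitle

\begin{abstract}
In random-proposer coalitional bargaining, \citet{ev} proves that stationary expected payoffs are unique if the characteristic function is $M^\natural$-concave and passing is strictly suboptimal in every equilibrium. We weaken the first hypothesis and describe all equilibrium payoffs without the second. Suppose that each proposer regards her partners as gross substitutes. Then all equilibria with immediate agreement have the same payoffs, even if other equilibria involve delay. If the feasible coalitions also connect the players or have at most two members, then the probability of delay determines the entire payoff vector, and a scalar condition picks out the equilibrium payoffs from one continuous curve. This covers all $M^\natural$-concave games and all games with bilateral coalitions. The equilibrium payoffs can fill an arc of the curve. We also prove a converse: our conditions describe the largest class of games that is closed under assigning players to productive positions and on which the absence of delay guarantees uniqueness.
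\end{abstract}

\section{Introduction}

A bargaining model is useful as part of a larger analysis to the extent that it pins down what the players expect to receive. In the random-proposer model of \citet{bf}, stationarity achieves this when every agreement divides the same amount \citep{er,em}. When the amount depends on who belongs to the coalition, stationarity alone does not suffice, and the problem is to find out what does.

The closest result is Theorem~1 of \citet{ev}. It gives unique stationary expected payoffs, for arbitrary recognition probabilities and discount factors, under two hypotheses. One is that the characteristic function is $M^\natural$-concave, which is equivalent to the gross substitutes condition of \citet{kc}. The other, Assumption~ND, is that in every equilibrium every proposer strictly prefers forming a coalition to passing. That paper closes by asking for weaker restrictions on the characteristic function and for an extension to games with delay. It singles out as difficult the cases in which different players pass in different equilibria, or in which indifferent proposers sometimes form coalitions. We address both questions.

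First, we replace $M^\natural$-concavity by \textit{partner substitutability}, which requires the exchange inequality only for coalitions with a common member. Under this condition alone, all equilibria with immediate agreement have the same payoffs (Theorem~\ref{main}(i)). The weaker condition admits, for example, every game in which coalitions have at most two members and every submodular game with three players. In these families $M^\natural$-concavity typically requires exact equalities among coalition values.

Second, we drop Assumption~ND. Suppose that partners are substitutable and that the feasible coalitions either connect the players or have at most two members. Every $M^\natural$-concave game meets these requirements. Theorem~\ref{main}(ii) shows that two equilibria with the same total probability of delay have the same payoffs, regardless of who passes in each. It also gives a continuous curve of payoff vectors, indexed by that probability, and a necessary and sufficient condition for a point of the curve to be an equilibrium payoff. The dependence on delay cannot be removed: Example~\ref{continuum} is an $M^\natural$-concave game with a continuum of equilibrium payoffs.

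Third, we prove a converse. View a characteristic function as a technology defined on positions, which can be staffed by players with position-specific productivities. Theorem~\ref{converse} shows that Assumption~ND guarantees uniqueness in every staffing if and only if the technology satisfies our two conditions.

The proof of Theorem~\ref{main} compares two solutions directly, in the spirit of \citet{er}. It does not use the fixed point index, on which \citet{em} and \citet{ev} rely. As in the classical uniqueness argument for competitive equilibrium with gross substitutes \citep{abh}, we examine the players whose prices rise and fall the most. The additional ingredient is that the optimal teams of different proposers differ by at most one replacement. We derive this from partner substitutability by a local-to-global argument, whose conclusion parallels the theorem that a connected simplicial complex of dimension at least two is a matroid if its vertex links are matroids \citep[Theorem~2.7]{tt}.

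Theorem~\ref{converse} is a maximal domain result of the kind proved by \citet{gs} for the existence of Walrasian equilibrium. Its construction adapts the feedback in Example~2 of \citet{ev}. Our examples with delay build on Example~1 of that paper, which in turn is related to an example of \citet{merlo}. Our theorems do not contain the uniqueness results of \citet{em} for a fixed surplus and arbitrary winning coalitions, or those of \citet{yan} for symmetric and convex games with identical recognition probabilities and discount factors.

Section~\ref{model} sets up the game, and Section~\ref{multiplicity} gives the examples. Section~\ref{subs} studies partner substitutability. Sections~\ref{uniqueness} and~\ref{necessity} contain the two theorems, and Section~\ref{applications} applies the first of them. The longer proofs are in Appendix~\ref{proofs}.

\section{The model}\label{model}

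We use the game of \citet{ev}. Each player $i\in N=\{1,\dots,n\}$ has a recognition probability $p_i>0$, with $\sum_ip_i=1$, and a discount factor $\delta_i\in(0,1)$. A family $\W$ of non-empty subsets of $N$ lists the feasible coalitions, and $\W^i=\{C\in\W:i\in C\}$ is non-empty for each $i$. Coalition $C\in\W$ produces the surplus $\chi(C)>0$. No monotonicity is imposed on $\W$ or $\chi$.

In each period one player is recognized according to $p$. She either passes, or names a feasible coalition containing herself and a nonnegative division of its surplus. If all members accept, the division is carried out, outsiders receive zero, and the game ends. Otherwise a new period begins. Players are risk neutral, and perpetual disagreement yields zero. An \textit{equilibrium} is a stationary subgame perfect equilibrium in weakly undominated voting strategies. A rejected proposal is counted as a pass.

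We write $z_C=\sum_{i\in C}z_i$, $C+i=C\cup\{i\}$, $C-i=C\setminus\{i\}$, and $a^+=\max\{a,0\}$. Join two players whenever some feasible coalition contains both. The \textit{components} of $\W$ are those of the resulting graph on $N$, and $\W$ is \textit{connected} if there is only one. We call $\W$ \textit{bilateral} if $|C|\le2$ for all $C\in\W$.

\subsection{Expected payoffs}

Let $y_i$ be player $i$'s discounted payoff from moving to the next period, which we call her \textit{expected payoff}. It is the price of her vote. The \textit{net surplus} of $C$ is $\chi(C)-y_C$, that of passing is zero, and the best net surplus available to $i$ is
\[
S_i(y)=\Bigl(\max_{C\in\W^i}\bigl(\chi(C)-y_C\bigr)\Bigr)^+ .
\]
A \textit{proposal profile} gives each player $i$ a lottery over $\W^i$ and passing. It is \textit{optimal at $y$} if each $i$ uses only options that attain $S_i(y)$. Let $\mu_i$ be the probability that the recognized player passes or forms a coalition containing $i$. By Proposition~1 of \citet{ev} and its proof, an equilibrium exists, and a vector $y\in\R^n_+$ and a proposal profile arise from an equilibrium if and only if the profile is optimal at $y$ and
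\begin{equation}\label{payoff}
y_i=\delta_ip_iS_i(y)+\delta_i\mu_iy_i,\qquad i\in N.
\end{equation}
The \textit{delay probability} $d$ of a profile is the probability that the recognized player passes. \textit{Assumption ND} says that $S_i(y)>0$ for all $i$ at every equilibrium payoff vector $y$. It implies that $d=0$ in every equilibrium.

In examples we specify $p$ and $\delta$ through positive vectors $\omega$ and $r$, setting $p_i=\omega_i/\omega_N$ and $\delta_i=\omega_N/(\omega_N+r_i)$. Equation \eqref{payoff} then becomes
\begin{equation}\label{weights}
(r_i+x_i)\,y_i=\omega_iS_i(y),\qquad i\in N.
\end{equation}
Here the \textit{exclusion weight} $x_i=\omega_N(1-\mu_i)$ is the sum over $j$ of $\omega_j$ times the probability that $j$, when recognized, forms a coalition without $i$.

\subsection{Characterization in terms of teams}

A \textit{team} of player $j$ is a set $R\subseteq N-j$ with $R+j\in\W$. Let $u_j(R)=\chi(R+j)$ for each team, and let $u_j(R)=-\infty$ for all other $R\subseteq N$. For $y\in\R^n$, define
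\[
T_j(y)=\max_{R\subseteq N}\bigl(u_j(R)-y_R\bigr),
\]
and let $\mathcal R_j(y)$ be the set of maximizers. The function $T_j$ is continuous and nonincreasing, and $S_j(y)=(T_j(y)-y_j)^+$.

We represent a proposal profile by a pair $(q,\tau)$. The number $q_j\in[0,p_j]$ is the probability that $j$ is recognized and forms a coalition, and $\tau_j$ is the distribution of her team in that event. Then $d=1-q_N$, and player $i$ is recruited by someone else with probability
\[
\nu_i=\sum_{j\in N}q_j\sum_{R\ni i}\tau_j(R).
\]
Thus $\mu_i=d+q_i+\nu_i\le1$. In a profile that is optimal at $y$ we may take every $\tau_j$ to be supported on $\mathcal R_j(y)$, since $\tau_j$ is irrelevant when $q_j=0$. Finally, put
\[
\lambda_i(m)=\frac{p_i}{1/\delta_i-\min\{m,1-p_i\}},\qquad m\ge0.
\]
This number lies in $(0,1)$ and is nondecreasing in $m$ and in $\delta_i$.

\begin{lem}\label{char}
Let $y\in\R^n_+$, and let $(q,\tau)$ be a profile with each $\tau_j$ supported on $\mathcal R_j(y)$. They arise from an equilibrium if and only if, for all $i\in N$,
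\begin{gather}
q_i=p_i\ \text{ if }T_i(y)>0,\qquad q_i=0\ \text{ if }T_i(y)<0,\label{entry}\\
y_i=\lambda_i(d+\nu_i)\,T_i(y)^+.\label{share}
\end{gather}
\end{lem}

\begin{proof}
Each of \eqref{payoff} and \eqref{share} implies that either $T_i(y)>y_i$ or $y_i=0\ge T_i(y)$. For \eqref{payoff} this holds because $\delta_i\mu_i<1$, and for \eqref{share} because $\lambda_i<1$. In both cases $T_i(y)-y_i$ has the sign of $T_i(y)$, so optimality of the profile is equivalent to \eqref{entry}. Assume \eqref{entry}. If $T_i(y)>y_i$, then $q_i=p_i$ and $d+\nu_i\le1-p_i$. Equation \eqref{payoff} then reads $y_i=\delta_ip_iT_i(y)+\delta_i(d+\nu_i)y_i$, which is \eqref{share}. If $y_i=0\ge T_i(y)$, both equations hold.
\end{proof}

\section{Multiplicity with delay}\label{multiplicity}

Two examples mark the limits of what can be proved without Assumption~ND. In the first, payoffs vary continuously with the delay probability.

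\begin{ex}\label{continuum}
Let $n=4$, $p_i=\frac14$, and $\delta_i=\frac45$, so that we can take $\omega_i=r_i=1$ for all $i$. There are three feasible coalitions, with
\[
\chi(\{1,2,3\})=2,\qquad \chi(\{1,2,4\})=\chi(\{1,3,4\})=1.
\]
For every $d\in[0,\frac14]$ there is an equilibrium with delay probability $d$ and payoffs
\[
y=\frac1{5-4d}\,(3-4d,\ 2,\ 2,\ 0).
\]
\end{ex}

At this vector, $\{1,2,3\}$ has net surplus $y_1>0$ and the other two coalitions have net surplus zero. It is therefore optimal for players 1, 2, and 3 to propose $\{1,2,3\}$, and for player 4 to pass with probability $4d$ and otherwise randomize evenly. The exclusion weights are $x_1=0$ and $x_2=x_3=(1-4d)/2$, and \eqref{weights} holds. More delay moves payoff from player 1 to players 2 and 3, but leaves the cost of player 4's teams unchanged.

In the second example, $\W$ has two components, and payoffs depend on the component in which the delay occurs.

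\begin{ex}\label{disconnected}
Let $n=7$, $\omega=(144,42,42,2,2,2,2)$, and $r=(12,1,1,1,2,2,1)$. There are six feasible coalitions, with
\begin{gather*}
\chi(\{1,2,3\})=168,\qquad\chi(\{1,2,4\})=\chi(\{1,3,4\})=112,\\
\chi(\{5\})=117,\qquad\chi(\{5,6\})=118,\qquad\chi(\{6,7\})=1.
\end{gather*}
Both $(63,49,49,0,1,1,0)$ and $(64,48,48,0,1,1,0)$ are payoff vectors of equilibria with delay probability $\frac1{118}$.
\end{ex}

In both equilibria, players 1, 2, and 3 propose $\{1,2,3\}$ and player 6 proposes $\{5,6\}$. In the first, player 4 randomizes evenly between her coalitions, player 5 proposes $\{5,6\}$, and player 7 passes. Then $(x_1,x_2,x_3)=(4,5,5)$ and $S_1=S_2=S_3=7$. In the second, player 4 passes, player 5 proposes $\{5\}$, and player 7 proposes $\{6,7\}$. Then $x_1=x_2=x_3=6$ and $S_1=S_2=S_3=8$. In both, $x_5=x_6=230$, $S_5=S_6=116$, and $S_4=S_7=0$. The profiles are optimal and satisfy \eqref{weights}.

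\section{Partner substitutability}\label{subs}

The results of this section concern $\W$ and $\chi$ only, and they do not use the positivity of $\chi$.

\subsection{Exchange and ties}

Let $w:2^N\to\R\cup\{-\infty\}$ be finite somewhere. We use a dummy element $0$, with $R+0=R-0=R$ and price zero. The function $w$ is \textit{$M^\natural$-concave} if, for all $R,R'$ with finite values and all $a\in R\setminus R'$, there is $b\in(R'\setminus R)\cup\{0\}$ such that
\begin{equation}\label{exchange}
w(R)+w(R')\le w(R-a+b)+w(R'+a-b).
\end{equation}
Subtracting prices does not affect this inequality. A set is \textit{demanded} at $y\in\R^n$ if it maximizes $w(R)-y_R$. Two sets are \textit{neighbors} if each has at most one element outside the other. The following equivalences are known; see \citet{bk} for the formulation in terms of ties.

\begin{lem}\label{ties}
The following are equivalent.
\begin{enumerate}[(a),nosep]
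\item The function $w$ is $M^\natural$-concave.
\item Whenever exactly two sets are demanded, they are neighbors.
\item If $w(R)$ is finite and $R$ is not demanded at $y$, then $w(R')-y_{R'}>w(R)-y_R$ for some neighbor $R'$ of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (c) is the single improvement property of \citet{gs}. Its equivalence with (a) is due to \citet{fy}; see \citet[Section~3.2]{mu} for functions that may equal $-\infty$. If (a) holds and $R,R'$ are demanded with $|R\setminus R'|\ge2$, then \eqref{exchange} produces a third demanded set. Hence (a) implies (b).

Assume (b), and let $R$ and $y$ be as in (c). Three distinct incidence vectors are affinely independent, so three-way ties occur only on finitely many affine subspaces of codimension two. The prices at which $R$ alone is demanded form a non-empty open set. We can therefore choose $z$ in it such that the segment $[z,y)$ avoids these subspaces. At the last point of the segment where $R$ is demanded, exactly one other set $R'$ is demanded. This set is a neighbor of $R$. It is strictly better than $R$ just beyond that point, and by linearity also at $y$.
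\end{proof}

We will also use the fact that demand for the players whose prices rise the most cannot increase.

\begin{lem}\label{count}
Let $w$ be $M^\natural$-concave, let $R$ be demanded at $y$, and let $R'$ be demanded at $y'=y+\Delta$. Suppose that $\max_i\Delta_i>0$, and let $B$ be the set of players attaining this maximum. Then $|R'\cap B|\le|R\cap B|$.
\end{lem}

\begin{proof}
We use induction on $|R'\setminus R|$. There is nothing to prove unless some $a\in B$ lies in $R'\setminus R$. Exchange then gives $b\in(R\setminus R')\cup\{0\}$ with
\[
0\le\bigl[w(R+a-b)-w(R)\bigr]+\bigl[w(R'-a+b)-w(R')\bigr]\le(y_a-y_b)+(y'_b-y'_a)=\Delta_b-\Delta_a,
\]
where the second inequality uses the optimality of $R$ and $R'$. Hence $b\in B$ and equality holds throughout. So $R'-a+b$ is demanded at $y'$, has as many members in $B$ as $R'$, and has fewer members outside $R$.
\end{proof}

\subsection{The assumptions}

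\begin{asPS}
For every $i\in N$, the function $u_i$ is $M^\natural$-concave.
\end{asPS}

\begin{asC}
The family $\W$ is connected or bilateral.
\end{asC}

Set $\chi=-\infty$ outside $\W$. Assumption~PS, \textit{partner substitutability}, says exactly that $\chi$ has the exchange property \eqref{exchange} for pairs of feasible coalitions that intersect. It therefore holds if $\chi$ is $M^\natural$-concave. So does Assumption~C. Indeed, let $C\in\W$ have at least two members, and let $i\notin C$ and $D\in\W^i$. Exchange yields a feasible coalition $C+i-j$, which joins $i$ to a member of $C$.

In Example~\ref{continuum} any two feasible coalitions are neighbors, so $\chi$ is $M^\natural$-concave by Lemma~\ref{ties}. In Example~\ref{disconnected} any two teams of the same player are neighbors, so PS holds, but C fails.

\subsection{Teams of different proposers}

Assumption~PS restricts one proposer at a time. The next lemma shows that, in a connected game, it nevertheless aligns the choices of all proposers. Call $y\in\R^n$ \textit{generic} if no two feasible coalitions have the same net surplus. Each player $m$ then has a unique optimal team $R_m$. Write $R\lhd G$ if $R\subseteq G$ and $|G\setminus R|\le1$.

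\begin{lem}\label{core}
Suppose that PS holds, $\W$ is connected, and $y$ is generic. If $|R_i|\ge2$ for some $i$, then there is a set $G\subseteq N$ such that $R_m\lhd G$ for every $m\in N$.
\end{lem}

The proof is in Appendix~\ref{proof-core}. For $\Delta\in\R^n$, let $\oD=\max\{0,\Delta_1,\dots,\Delta_n\}$ and $\uD=\min\{0,\Delta_1,\dots,\Delta_n\}$.

\begin{lem}\label{pool}
Suppose that PS and C hold.
\begin{enumerate}[(i),nosep]
\item For every non-empty $J\subseteq N$ and all real numbers $(\alpha_j)_{j\in J}$, the function $\max_{j\in J}(u_j+\alpha_j)$ is $M^\natural$-concave.
\item For all $i,k\in N$, all $y\in\R^n$, and all $y'=y+\Delta$,
\[
\bigl[T_i(y')-T_i(y)\bigr]-\bigl[T_k(y')-T_k(y)\bigr]\le\oD-\uD .
\]
\end{enumerate}
\end{lem}

\begin{proof}
At a generic vector, the optimal teams of any two players are neighbors. This is clear if no optimal team has more than one member, and follows from Lemma~\ref{core} otherwise. By perturbation, it remains true at any vector where the two players have unique optimal teams.

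For (i), suppose that exactly two sets $R$ and $R'$ are demanded at $y$. The demanded sets are the members of $\mathcal R_j(y)$ for those $j\in J$ that maximize $T_j(y)+\alpha_j$. If $\mathcal R_j(y)=\{R,R'\}$ for one such $j$, the two sets are neighbors by PS. Otherwise they are the unique optimal teams of two players, and are again neighbors. Lemma~\ref{ties} gives (i).

For (ii), we may assume by continuity that $y$ is generic. Then $y+t\Delta$ is generic for all but finitely many $t$. At these points the derivative of $T_i-T_k$ with respect to $t$ is $\Delta_{R_k\setminus R_i}-\Delta_{R_i\setminus R_k}\le\oD-\uD$. Integrating over $[0,1]$ gives (ii).
\end{proof}

\section{Uniqueness under partner substitutability}\label{uniqueness}

We fix the delay probability and assign the passes to the proposers with the worst opportunities. For $d\in[0,1]$, let $Q_d=\{q\in\R^n:0\le q\le p,\ q_N=1-d\}$.

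\begin{definition}\label{constrained}
A vector $y\in\R^n_+$ is a \textit{$d$-constrained solution} if there is a profile $(q,\tau)$ such that $q$ maximizes $\sum_jq_jT_j(y)$ over $Q_d$, each $\tau_j$ is supported on $\mathcal R_j(y)$, and \eqref{share} holds for all $i$.
\end{definition}

The vectors $q$ satisfying \eqref{entry} are the maximizers of $\sum_jq_jT_j(y)$ over the whole box $0\le q\le p$. By Lemma~\ref{char}, the payoff vector of an equilibrium with delay probability $d$ is therefore a $d$-constrained solution. The next lemma compares two such solutions. It allows the discount factors to differ, which will also give a comparative static.

\begin{lem}\label{compare}
Suppose that PS holds, and that either C holds or $d=0$. Let $y$ and $y'$ be $d$-constrained solutions for discount factors $\delta$ and $\delta'\ge\delta$, with the other primitives fixed. If $y\ne y'$, then $\max_i(y_i'-y_i)$ is positive and is attained by a player with $\delta'_i>\delta_i$.
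\end{lem}

\begin{proof}
Let $\Delta=y'-y$, and let $(q,\tau)$ and $(q',\tau')$ be the associated profiles, with recruitment probabilities $\nu$ and $\nu'$. Steps 1 and 2 assume C.

\step{1}{Recruitment at the extremes.} We claim that if $\oD>0$, then some player $i$ with $\Delta_i=\oD$ has $\nu_i'\le\nu_i$. Let $B=\{i:\Delta_i=\oD\}$. Since $q_N=q'_N$, there is a nonnegative matrix $(m_{jk})$ with row sums $q_j$, column sums $q_k'$, and $m_{jj}=\min\{q_j,q_j'\}$. We show that $m_{jk}>0$ implies
\begin{equation}\label{switch}
T_j(y)\ge T_k(y)\qquad\text{and}\qquad T_k(y')\ge T_j(y').
\end{equation}
This is trivial if $j=k$. Otherwise $q_j>q_j'$ and $q_k<q'_k$. Starting from $q$, some weight can then be moved from $j$ to $k$ within $Q_d$. Starting from $q'$, some can be moved from $k$ to $j$. Maximality of $q$ and $q'$ gives \eqref{switch}.

By \eqref{switch}, every $R\in\mathcal R_j(y)$ is demanded at $y$, and every $R'\in\mathcal R_k(y')$ is demanded at $y'$, for the single function $\max\{u_j,u_k\}$. Lemmas~\ref{pool}(i) and~\ref{count} give $|R\cap B|\ge|R'\cap B|$. Consequently
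\[
\nu_B-\nu'_B=\sum_{j,k}m_{jk}\sum_{R,R'}\tau_j(R)\tau_k'(R')\bigl(|R\cap B|-|R'\cap B|\bigr)\ge0,
\]
which proves the claim. The argument does not involve discount factors, so it also applies with the two solutions interchanged. Thus, if $\uD<0$, some player $k$ with $\Delta_k=\uD$ has $\nu_k'\ge\nu_k$.

\step{2}{Proposer values at the extremes.} Suppose that $\uD<0$, and take $k$ from Step 1. Let $\lambda=\lambda_k(d+\nu_k)$ be her coefficient in \eqref{share} at $y$. Her coefficient at $y'$ is at least $\lambda$, so $y_k'\ge\lambda T_k(y')$. Since $y_k>y_k'\ge0$, we also have $y_k=\lambda T_k(y)$. As $0<\lambda<1$,
\begin{equation}\label{loser}
T_k(y')-T_k(y)\le\uD/\lambda<\uD.
\end{equation}
Because $T_k$ is nonincreasing, \eqref{loser} requires $\oD>0$. Hence $\oD>0$ whenever $y\ne y'$.

Now take $i$ from Step 1, and suppose that $\delta_i'=\delta_i$. Her coefficient $\lambda'$ at $y'$ is then at most her coefficient at $y$. Thus $y_i\ge\lambda'T_i(y)$ and $y_i'=\lambda'T_i(y')$, so
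\begin{equation}\label{winner}
T_i(y')-T_i(y)\ge\oD/\lambda'>\oD.
\end{equation}
This requires $\uD<0$, so \eqref{loser} holds as well. Together, \eqref{loser} and \eqref{winner} contradict Lemma~\ref{pool}(ii). Therefore $\delta_i'>\delta_i$.

\step{3}{The case $d=0$ without C.} Here $q=q'=p$, and $(m_{jk})$ is diagonal. The values $T_j$ and $\nu_j$ of players in one component depend only on the prices and proposals in that component, and Lemma~\ref{pool} applies to the component. Steps 1 and 2 therefore give the conclusion within each component on which $y$ and $y'$ differ. In particular $\oD>0$, and it remains to consider a component in which $\oD$ is attained.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Suppose that PS holds, and fix any recognition probabilities and discount factors.
\begin{enumerate}[(i)]
\item All equilibria with delay probability zero have the same expected payoffs. In particular, expected payoffs are unique under Assumption ND.
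\item Suppose that C also holds. For each $d\in[0,1]$ there is exactly one $d$-constrained solution $y(d)$, and it is continuous in $d$. A vector $y$ is the payoff vector of an equilibrium with delay probability $d$ if and only if $y=y(d)$ and
\begin{equation}\label{scalar}
\sum_{j:\,T_j(y(d))<0}p_j\ \le\ d\ \le\sum_{j:\,T_j(y(d))\le0}p_j .
\end{equation}
In particular, equilibria with the same delay probability have the same expected payoffs.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{compare} with $\delta'=\delta$ gives part (i) and the uniqueness of $y(d)$.

For existence, consider the triples $(y,q,\tau)$ with $y\in[0,\max\chi]^n$, $q\in Q_d$, and each $\tau_j$ a distribution on the teams of $j$. They form a compact convex set. Map each triple to the set of $(\hat y,\hat q,\hat\tau)$ such that $\hat y$ is the right-hand side of \eqref{share}, $\hat q$ maximizes $\sum_j\hat q_jT_j(y)$ over $Q_d$, and each $\hat\tau_j$ is supported on $\mathcal R_j(y)$. This correspondence maps the set into itself, has non-empty convex values, and has a closed graph. Kakutani's theorem yields a $d$-constrained solution.

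A vector $q\in Q_d$ is a maximizer exactly when $q_j(p_k-q_k)(T_j(y)-T_k(y))\ge0$ for all $j,k$. The set of all $(d,y,q,\tau)$ satisfying Definition~\ref{constrained} is therefore compact. Hence $d\mapsto y(d)$ has a compact graph and is continuous.

Finally, \eqref{scalar} says that $Q_d$ contains a vector satisfying \eqref{entry} at $y(d)$. It is therefore necessary, by Lemma~\ref{char}. If it holds, the maximum of $\sum_jq_jT_j(y(d))$ over $Q_d$ equals the maximum over the box. The vector $q$ associated with $y(d)$ then satisfies \eqref{entry}, and Lemma~\ref{char} gives an equilibrium.
\end{proof}

Since $M^\natural$-concavity implies PS and C, both parts apply to every $M^\natural$-concave game, and each contains Theorem~1 of \citet{ev}. Part (ii) also gives an exact criterion: expected payoffs are unique if and only if $y(\cdot)$ is constant on the solutions of \eqref{scalar}. In Example~\ref{continuum}, those solutions include an interval on which $y(\cdot)$ is injective. Example~\ref{disconnected} shows that C cannot be omitted from part (ii).

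Lemma~\ref{compare} also has the following immediate consequence.

\begin{cor}\label{patience}
Suppose that PS and C hold, and raise the discount factor of player $i$ alone. Let $y$ and $y'$ be the payoffs of equilibria with the same delay probability before and after the change. Then either $y'=y$, or $y_i'-y_i=\max_j(y_j'-y_j)>0$.
\end{cor}

This strengthens Proposition~3 of \citet{ev}. It needs no assumption on intermediate discount factors, and it shows that no other player gains more than player $i$.

\section{Necessity of the assumptions}\label{necessity}

No converse to Theorem~\ref{main} can hold game by game. For instance, let $n=4$ and $\chi\equiv1$, and let $\W$ consist of the supersets of $\{1,2\}$ and of $\{1,3,4\}$. Then $u_1$ is not $M^\natural$-concave, yet payoffs are unique by \citet{em}. We show that uniqueness of this kind is lost when the technology is kept and the people operating it are changed.

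A \textit{technology} consists of a finite set $P$ of positions, a family $\V$ of non-empty subsets that covers $P$, and a function $g:\V\to\R$. Assumptions PS and C apply to it with positions in place of players.

\begin{definition}
A \textit{staffing} of $g$ is given by a finite set $N$ of players, a constant $\kappa$, and productivities $a_{is}\in\R\cup\{-\infty\}$ for $i\in N$ and $s\in P$. Its characteristic function is
\[
\chi(C)=\kappa+\max\Bigl\{g(\beta(C))+\sum_{i\in C}a_{i\beta(i)}\ :\ \beta:C\to P\text{ injective},\ \beta(C)\in\V\Bigr\},
\]
and $\W$ consists of the coalitions for which this value is finite. We consider only staffings that fit Section~\ref{model}, so $\chi>0$ on $\W$ and every $\W^i$ is non-empty.
\end{definition}

Thus a coalition assigns its members to a viable set of positions, and $a_{is}=-\infty$ means that $i$ cannot hold position $s$. Every game is a staffing of its own characteristic function. The government formation model of \citet[Section~6.2]{ev} is a staffing of a constant technology, once dummy positions are added.

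\begin{thm}\label{converse}
For any technology $g$, the following are equivalent.
\begin{enumerate}[(a),nosep]
\item The technology satisfies PS and C.
\item Every staffing of $g$ satisfies PS and C.
\item In every staffing of $g$ and for all $(p,\delta)$, equilibria with the same delay probability have the same expected payoffs.
\item In every staffing of $g$ and for all $(p,\delta)$ such that Assumption ND holds, expected payoffs are unique.
\end{enumerate}
\end{thm}

The games satisfying PS and C thus form a class that is closed under staffing. This class contains every other class that is closed under staffing and on which Assumption~ND implies uniqueness.

The proof is in Appendix~\ref{proof-converse}. If (a) fails, there is a tie between coalitions $C$ and $D$ such that $|C|\ge3$ and $|C\setminus D|\ge2$. We place one specialist in each position of $C\cup D$ and add one entrant who can stand in for several of them. When the entrant uses $D$ rather than $C$, two patient members of $C$ are excluded more often and their payoffs fall. A third member, who is recognized most of the time, captures more than half of their combined loss. The entrant's teams in $C$ contain this third member and only one of the other two. They therefore become no cheaper relative to her team in $D$, and both choices are consistent with equilibrium.

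\section{Applications}\label{applications}

In both applications every singleton is feasible. Then $T_i(y)\ge\chi(\{i\})>0$ for all $i$, so every equilibrium has $d=0$ by \eqref{entry}. In such games $M^\natural$-concavity is a knife-edge property. If $\{j,k\}$ is feasible and $i$ is a third player, it requires that the largest of
\[
\chi(\{i\})+\chi(\{j,k\}),\qquad\chi(\{j\})+\chi(\{i,k\}),\qquad\chi(\{k\})+\chi(\{i,j\})
\]
be attained at least twice.

\subsection{Partnerships on a network}

Suppose that firms compete for one project. Each can carry it out alone or with one of its neighbors in a given graph, and the values are arbitrary positive numbers. Teams have at most one member, so PS holds by Lemma~\ref{ties}(b). Theorem~\ref{main} gives the following.

\begin{cor}
If $\W$ is bilateral and contains all singletons, expected payoffs are unique for every $\chi$, $p$, and $\delta$.
\end{cor}

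If some firms cannot work alone, Theorem~\ref{main}(ii) still describes all equilibrium payoffs.

\subsection{Three players with stand-alone options}

Let $n=3$, and let all non-empty coalitions be feasible. The only nontrivial exchange inequality for $u_i$ compares the empty team with the two-player team.

\begin{cor}
In this setting, expected payoffs are unique for every $p$ and $\delta$ if
\[
\chi(\{i\})+\chi(N)\le\chi(\{i,j\})+\chi(\{i,k\})\qquad\text{whenever }\{i,j,k\}=N.
\]
\end{cor}

These inequalities define a full-dimensional cone that contains all submodular games. It also contains Example~3 of \citet{ev}, in which the equitable grouping property used in that paper's proof fails.

\section{Conclusion}

When partners are substitutable and the feasible coalitions are connected or bilateral, equilibrium payoffs can differ only if the equilibria differ in one number, the probability of delay. These conditions on a technology are also necessary for uniqueness without delay to hold however its positions are staffed.

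The necessity proof uses unequal recognition probabilities and discount factors. We do not know the largest such domain when these are required to be equal across players. It would also be useful to find conditions on the primitives under which \eqref{scalar} has a single solution and that solution is positive.

\begin{appendices}
\numberwithin{equation}{section}
\section{Proofs}\label{proofs}

\subsection{Proof of Lemma~\ref{core}}\label{proof-core}

\begin{proof}
Write $f(E)=\chi(E)-y_E$ and $C_m=R_m+m$. By PS, $f$ has the exchange property for any two feasible coalitions that intersect. ``Best'' refers to $f$, which is injective on $\W$. Call $G$ \textit{mutual} if $C_l=G$ for all $l\in G$.

\step{1}{If $l\ne m$ and $E$ is the best feasible coalition containing both, then $E-m\lhd C_l$.} If $m\in C_l$, then $E=C_l$. Otherwise, exchange gives $j\in(C_l\setminus E)\cup\{0\}$ with
\[
f(E)+f(C_l)\le f(E-m+j)+f(C_l+m-j).
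\]
The first set on the right contains $l$, so its value is at most $f(C_l)$. The second contains $l$ and $m$, so its value is at most $f(E)$. Both bounds must be attained, and hence $E=C_l+m-j$. This proves the claim. In particular,
\begin{equation}\label{recruit}
l\in R_m\quad\Longrightarrow\quad R_m\lhd C_l .
\end{equation}

\step{2}{There is a mutual $G$ with $R_i\lhd G$.} If $l$ and $l'$ belong to the same optimal team, \eqref{recruit} shows that $C_l$ and $C_{l'}$ each contain both players. Hence $C_l=C_{l'}$. All members of $R_i$ therefore choose one coalition $G$, and $R_i\lhd G$. Take distinct $l,l'\in R_i$. The optimal team $R_l=G-l$ contains $l'$, so all its members also choose $C_{l'}=G$. Thus $G$ is mutual.

\step{3}{If $G$ is mutual and $|G|\ge3$, then $R_m\lhd G$ for all $m$.} Let $H=\{k:R_k\lhd G\}$, which contains $G$. If $H\ne N$, connectedness gives $k\in H$ and $m\notin H$ who share a feasible coalition. By Step 1, the best such coalition omits at most one member of $C_k$. Since $|C_k\cap G|\ge2$, it meets $G$.

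We can therefore let $F$ be the best coalition in $\W^m$ that meets $G$. Take $l\in F\cap G$. Then $F$ is the best coalition containing $l$ and $m$, so $F-m\lhd G$ by Step 1. It follows that $|F\cap G|\ge2$, and every neighbor of $F$ meets $G$. Hence no neighbor of $F$ in $\W^m$ is better than $F$. Lemma~\ref{ties}(c), applied to $u_m$, gives $F=C_m$. Thus $m\in H$, a contradiction.

\step{4}{The case $|G|=2$.} Here $R_i=G$, $C_i=G+i$, and $f(G+i)<f(G)$. The conclusion is clear for $m\in G+i$, so fix $m\notin G+i$. Let $\eta>0$ be the smallest gap between distinct values of $f$ on $\W$. Lower $y_i$ to obtain a generic vector whose net surplus function $\tilde f$ satisfies
\[
\tilde f(G)<\tilde f(G+i)<\tilde f(G)+\eta .
\]
This is possible because only finitely many values of $y_i$ create a tie. We have $\tilde f\ge f$, with equality on coalitions without $i$. The coalition $G+i$ is still best among those containing $i$. For $l\in G$, it now also beats every coalition that contains $l$ but not $i$. So $G+i$ is mutual for $\tilde f$. By Step 3, the $\tilde f$-best coalition $E\in\W^m$ contains two members of $G+i$, and hence some $l\in G$.

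If $i\notin E$, let $F=E$. If $i\in E$, exchange gives $j\in(G\setminus E)\cup\{0\}$ such that $F=E-i+j$ satisfies
\[
\tilde f(E)+\tilde f(G)\le\tilde f(F)+\tilde f(G+i-j)\le\tilde f(F)+\tilde f(G+i)<\tilde f(F)+\tilde f(G)+\eta .
\]
In either case $F$ is feasible, contains $l$ and $m$ but not $i$, and
\[
f(F)=\tilde f(F)>\tilde f(E)-\eta\ge\tilde f(C_m)-\eta\ge f(C_m)-\eta .
\]
The choice of $\eta$ forces $F=C_m$. Thus $l\in R_m$, and \eqref{recruit} gives $R_m\lhd C_l=G$.
\end{proof}

\subsection{Proof of Theorem~\ref{converse}}\label{proof-converse}

Theorem~\ref{main} shows that (b) implies (c), and (c) implies (d) because Assumption~ND forces $d=0$. For the first remaining implication we use the fact that transformation through a bipartite graph preserves $M^\natural$-concavity \citep[Section~6]{mu}. Precisely, if $w$ is $M^\natural$-concave on $2^P$, $I$ is a finite set, and $a_{is}\in\R\cup\{-\infty\}$, then
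\begin{equation}\label{induce}
R\longmapsto\max\Bigl\{w(\beta(R))+\sum_{i\in R}a_{i\beta(i)}:\ \beta:R\to P\text{ injective}\Bigr\}
\end{equation}
is $M^\natural$-concave on $2^I$, provided it is finite somewhere.

\begin{proof}[Proof that (a) implies (b)]
For a position $s$, let $g_s(Q)=g(Q+s)$ if $s\notin Q$ and $Q+s\in\V$, and let $g_s(Q)=-\infty$ otherwise. Fix a player $j$. The function $w=\max_s(g_s+a_{js})$ is $M^\natural$-concave by Lemma~\ref{pool}(i). Since $u_j-\kappa$ is the function \eqref{induce} with $I=N-j$, the staffing satisfies PS.

Suppose that $\W$ is not bilateral. Take $C\in\W$ with $|C|\ge3$, and let $E\in\V$ be the set of positions it occupies in an optimal assignment. Then $\V$ is not bilateral, so it is connected. Choose generic prices of positions, very low on $E$ and very high elsewhere, at which $E$ is the best member of $\V$. The set $G$ of Lemma~\ref{core} satisfies $E-s\lhd G$ for all $s\in E$, so $G=E$. Every position $t$ therefore has a team $Q\lhd E$. Any player $k\notin C$ can hold some position $t$. Together with the members of $C$ who hold the corresponding positions $Q$, she forms a feasible coalition that meets $C$. Hence $\W$ is connected.
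\end{proof}

\begin{proof}[Proof that (d) implies (a)]
Suppose that (a) fails. We construct a staffing that satisfies Assumption~ND and has at least two equilibrium payoff vectors.

\step{1}{A tie.} We find $C,D\in\V$, prices $\pi$, distinct $b,c,h\in C$, and $t\in D$ such that:
\begin{itemize}[nosep]
\item $C$ and $D$ are exactly the maximizers of $g(E)-\pi_E$ on $\V'=\{E\in\V:E\subseteq C\cup D\}$;
\item $c,h\notin D$, and either $t=b$ or $C\cap D=\varnothing$.
\end{itemize}
If PS fails at a position $b$, Lemma~\ref{ties} gives prices at which exactly two sets $C$ and $D$ are best among the members of $\V$ containing $b$, with $|C\setminus D|\ge2$. Lower $\pi_b$ until they beat all sets without $b$. Take $c,h\in C\setminus D$ and $t=b$.

If Assumption C fails, take $C\in\V$ with $|C|\ge3$ and $D\in\V$ in another component. Every member of $\V'$ lies in $C$ or in $D$. Choose sufficiently negative prices on $C$ and on $D$ with $g(C)-\pi_C=g(D)-\pi_D$. Take any distinct $b,c,h\in C$ and any $t\in D$.

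In both cases $D-t$ contains none of $b,c,h$. Put $f(E)=g(E)-\pi_E-(g(C)-\pi_C)$ on $\V'$. Then $f(C)=f(D)=0$, and $f<0$ elsewhere. Fix $K>2+\max|f|$.

\step{2}{The game.} The players are the elements of $C\cup D$ and an entrant $e$. For a number $\theta\in(-1,1)$ to be chosen, let $\kappa=K+\theta-(g(C)-\pi_C)$. Set
\[
a_{hh}=2K-\theta-\pi_h,\qquad a_{ii}=-\pi_i\ \ (i\in(C\cup D)-h),\qquad a_{es}=-\pi_s-1\ \ (s\in\{b,c,t\}).
\]
All other productivities are $-\infty$. The feasible coalitions without $e$ are the sets $E\in\V'$, and
\begin{gather*}
\chi(E)=f(E)+\begin{cases}3K,&h\in E,\\ K+\theta,&h\notin E,\end{cases}\\
\chi(R+e)=\max\bigl\{\chi(R+s)-1:\ s\in\{b,c,t\}\setminus R,\ R+s\in\V'\bigr\}.
\end{gather*}
Every player belongs to a feasible coalition, and all feasible coalitions have values in $(0,3K]$.

Let $\eps>0$ be small and $\gamma\in[7,9]$. All estimates below are uniform in $\gamma$. For $i\in\{b,c,h\}$, put $\xi_i=|D\setminus C|\eps^2$ if $i\notin D$, and $\xi_i=0$ otherwise. In the notation of \eqref{weights}, set
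\[
(\omega_i,r_i)=\begin{cases}
(1,\ \tfrac12),&i=h,\\
(6\gamma\eps^2,\ \eps-\xi_i),&i\in\{b,c\},\\
(2\eps,\ 1),&i=e,\\
(\eps^2,\ 1),&\text{otherwise}.
\end{cases}
\]

\step{3}{Two profiles.} In both profiles, members of $C$ propose $C$ and members of $D\setminus C$ propose $D$. In the first, the entrant recruits $C-b$ and $C-c$ with equal probability. In the second, marked by primes, she recruits $D-t$. The exclusion weights satisfy
\[
x_i=\xi_i+\eps,\quad x_i'=\xi_i+2\eps\quad(i=b,c),\qquad x_h=\xi_h,\quad x_h'=\xi_h+2\eps .
\]
Let $\phi_i=\omega_i/(r_i+x_i)$ and $\phi_i'=\omega_i/(r_i+x_i')$. These numbers do not depend on $\theta$, and
\[
\phi_b=\phi_c=3\gamma\eps,\qquad\phi_b'=\phi_c'=2\gamma\eps,\qquad\phi_h=2+O(\eps^2),\qquad\phi'_h=2-8\eps+O(\eps^2).
\]
For the other members of $C\cup D$, both $\phi_i$ and $\phi'_i$ are $O(\eps^2)$. Define
\[
\Psi(\phi)=\frac{(1+\phi_b)(1+\phi_D)}{(1+\phi_t)(1+\phi_C)}.
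\]
Since $\phi_{D-t}=O(\eps^2)$,
\[
\Psi(\phi)=\frac{1+\phi_b}{1+\phi_h+2\phi_b}+O(\eps^2)=\frac13+\frac{\phi_b-(\phi_h-2)}9+O(\eps^2),
\]
and likewise for $\phi'$. Hence $\Psi(\phi)-\Psi(\phi')=(\gamma-8)\eps/9+O(\eps^2)$. For each small $\eps$, the intermediate value theorem gives $\gamma\in(7,9)$ with $\Psi(\phi)=\Psi(\phi')$. Fix this $\gamma$ and put $\theta=3K\Psi(\phi)-K=O(\eps)$. Then $\chi(C)=3K$ and $\chi(D)=3K\Psi(\phi)=3K\Psi(\phi')$.

\step{4}{Both profiles arise from equilibria.} Define
\[
\sigma=\frac{3K}{1+\phi_C},\qquad\hat\sigma=\frac{1+\phi_b}{1+\phi_t}\,\sigma .
\]
Let $y_i=\phi_i\sigma$ for $i\in C$ and $y_i=\phi_i\hat\sigma$ for $i\in D$. These definitions are consistent, because $C\cap D\ne\varnothing$ implies $t=b$ and $\hat\sigma=\sigma$. By construction,
\begin{equation}\label{indifference}
\chi(C)-y_C=\sigma,\qquad\chi(D)-y_D=\hat\sigma,\qquad\sigma+y_b=\sigma+y_c=\hat\sigma+y_t .
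\end{equation}
Let $y_e=\phi_e(\sigma+y_b-1)/(1+\phi_e)$. We have $\sigma=K+O(\eps)$, $y_h=2K+O(\eps)$, and $0<y_i=O(\eps)$ for $i\ne h$. Thus each $E\in\V'$ has net surplus $f(E)+K+O(\eps)$. For small $\eps$, both $C$ and $D$ are therefore better than passing and than all other members of $\V'$.

A coalition $R+e$ in which the entrant holds position $s$ has the net surplus of $R+s$ plus $y_s-1-y_e$. The added term is negative, so no other player recruits the entrant. The proposals of all players in $C\cup D$ are therefore optimal; if a player belongs to both $C$ and $D$, she is indifferent between them. By \eqref{indifference}, the entrant's value is
\[
T_e(y)=\max_{s\in\{b,c,t\}}\ \max_{E\in\V':\,s\in E}\bigl(\chi(E)-y_E+y_s-1\bigr)=\sigma+y_b-1>y_e ,
\]
and each of the teams $C-b$, $C-c$, and $D-t$ attains it. So the first profile is optimal at $y$. Moreover, $y_i=\phi_iS_i(y)$ for every player, which is \eqref{weights}. Thus $y$ is an equilibrium payoff vector.

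The same argument with $\phi'$ gives an equilibrium payoff vector $y'$ for the second profile in the same game. The two vectors differ, since $y_b=3\gamma K\eps+O(\eps^2)$ and $y_b'=2\gamma K\eps+O(\eps^2)$.

\step{5}{Assumption ND holds.} Let $z$ be any equilibrium payoff vector of this game. By \eqref{weights}, $z_i\le(\omega_i/r_i)S_i(z)$. Since $S_i(z)\le3K$, we get $z_i=O(\eps)$ for $i\ne h$, uniformly in $z$. Also $z_h\le2(3K-z_h)^+$, so $z_h\le2K$. Every feasible coalition therefore has net surplus at least $K-\max|f|-1-O(\eps)$ at $z$, which is positive for small $\eps$. Hence $S_i(z)>0$ for all $i$, and (d) fails.
\end{proof}

\end{appendices}

\end{document}
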